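\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\bif}[1]{\langle #1\rangle_b}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ql}{\mathrm{ql}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\trace}{\mathrm{Tr}}
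\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\id}{\mathrm{id}}

\title[Descent over biquadratic extensions]{Odd degree descent for quadratic forms and symbols over biquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a biquadratic extension, not purely inseparable, in any characteristic, and let $N$ be its generic norm. For a nonsingular quadratic form $\varphi$ over $F$, we prove that the least dimension of an $F$-form Witt equivalent to $\varphi$ over $E$ is half the dimension of the anisotropic part of $\varphi\perp -N\varphi$. It follows that a nonsingular form over $E$, of any dimension, is defined over $F$ as soon as it is defined over an odd degree extension of $F$. The same holds for symbols of any degree in mod $2$ Galois cohomology and in Kato-Milne cohomology. Sivatski and Laghribi--Lorenz had obtained cases of these statements in dimension at most $4$ and in degree $2$. We also show that biquadratic extensions are excellent up to a factor $2$ in the dimension, and that this factor is optimal.
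\end{abstract}

\maketitle

\section{Introduction}

In this paper, $F$ is a field of arbitrary characteristic. A quadratic form over an extension $E$ of $F$ is \emph{defined over $F$} if it is isometric to $\psi_E$ for some $F$-form $\psi$. For this, its Witt class must come from $F$. That condition is sufficient when $E/F$ is quadratic, of odd degree, or purely inseparable multiquadratic \cite{EKM, Hof}, and such extensions are called \emph{excellent}. It is not sufficient for biquadratic extensions, see \cite{SivNonexc} in characteristic not $2$, and \cite{BCL} and \cite[Example 4.6]{LL} in characteristic $2$. This failure is closely tied to the existence of indecomposable algebras of degree $8$ and exponent $2$.

One is thus led to ask for a criterion for descent along a biquadratic extension $E/F$, and in particular whether an analogue of Springer's theorem holds: if $L/F$ has odd degree and the anisotropic part $(\varphi_{LE})_\an$ is defined over $L$, is $(\varphi_E)_\an$ defined over $F$? Sivatski \cite{SivInv} obtained the first results of this kind in characteristic not $2$, by means of a degree $3$ invariant of algebras split by a triquadratic extension. Laghribi and Lorenz \cite{LL} constructed this invariant in characteristic $2$. They answered the question positively when $(\varphi_E)_\an$ has dimension at most $2$ and, for mixed extensions $E/F$, when it has dimension $3$ or is similar to a $2$-fold Pfister form \cite[Theorem 6.6]{LL}. The last two cases rest on the descent of a quaternion algebra, which limits the method to these dimensions.

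We answer the question in every dimension and every characteristic, by showing that descent is governed by the Witt index of a single quadratic form. Let $d_E(\varphi)$ be the least dimension of an $F$-form that has the same anisotropic part as $\varphi$ over $E$. Let $N\in F[X_1,\ldots,X_4]$ be the norm of the generic element of $E$. If $E/F$ is not purely inseparable, our main result, Theorem~\ref{thm_main}, gives
\begin{equation}\label{eq_intro}
 d_E(\varphi)=\tfrac12\dim\,(\varphi\perp -N\varphi)_\an .
\end{equation}
The case $d_E(\varphi)=0$ is the classical norm theorem of Scharlau and Knebusch. Formula \eqref{eq_intro} is proved for all nonsingular forms and for most singular ones. The only forms we exclude are those whose anisotropic part has a quasilinear part of dimension at least $2$, and we exclude them only when $E/F$ is separable.

After the preliminaries, we show in Section~\ref{sec_invariant} that $(\varphi\perp-N\varphi)_\an$ depends only on $(\varphi_E)_\an$. This gives one inequality in \eqref{eq_intro}.

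For the other one, write $E=K_1K_2$ with $K_1,K_2$ quadratic. In Section~\ref{sec_quaternion}, we replace $E$ by the free product $R$ of $K_1$ and $K_2$ over $F$. It is classical that $R$ is an order in a quaternion algebra over $F(t)$; the study of this ring goes back to Cohn \cite{Cohn}. The theorem of Dejaiffe and Parimala--Sridharan--Suresh on forms over quaternion algebras then turns an isotropic vector of $\varphi\perp-N\varphi$ into an isotropic vector of $\varphi$ over $R$. A different link between biquadratic extensions and conics over rational function fields appears in \cite{SivConics}.

In Section~\ref{sec_isotropy}, we lower the word length of this vector by changing $\varphi$ alternately within its isometry classes over $K_1$ and over $K_2$. The idea of lowering a degree by changing the form is taken from Rost's proof of the excellence of conics \cite{RostConic}. This completes the proof of \eqref{eq_intro}. We deduce the sharp bound $d_E(\varphi)\le 2\dim(\varphi_E)_\an$ for nonsingular $\varphi$, see Corollary~\ref{cor_bound}.

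Section~\ref{sec_descent} contains the descent results. Odd degree descent for forms is Theorem~\ref{thm_descent}. We then show that a Pfister form which descends at all descends to a Pfister form, see Theorem~\ref{thm_pfister}. This yields odd degree descent for symbols of every degree $n$ in Corollary~\ref{cor_symbols}. The case $n=2$ contains \cite[Theorem 6.1]{LL}.

\section{Preliminaries and Notation}

\subsection{Quadratic forms}

We follow \cite{EKM}. Quadratic forms may be singular. A form $\varphi$ is \emph{nonsingular} if its polar form $B(v,w)=\varphi(v+w)-\varphi(v)-\varphi(w)$ is nondegenerate. The restriction of $\varphi$ to the radical of $B$ is the \emph{quasilinear part} $\ql(\varphi)$, and $\varphi$ is the orthogonal sum of $\ql(\varphi)$ and a nonsingular form. In characteristic not $2$, the form $\ql(\varphi)$ is identically zero.

Every form is the orthogonal sum of hyperbolic planes $\HH$, a zero form and an anisotropic form $\varphi_\an$. The latter is unique up to isometry, and $\ql(\varphi_\an)\cong\ql(\varphi)_\an$, see \cite[Section 2]{HL}. We write $\varphi\sim\psi$ if $\varphi_\an\cong\psi_\an$. This relation is compatible with orthogonal sums, scaling and scalar extension. By \emph{Springer's theorem} \cite[Corollary 18.5]{EKM}, anisotropic forms, singular or not, stay anisotropic over extensions of odd degree.

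If $K/F$ is separable quadratic with norm form $n_K$ and $\varphi$ is anisotropic, then
\begin{equation}\label{eq_quadratic}
 \varphi\cong\bb\otimes n_K\perp\varphi'
\end{equation}
with $\bb$ a diagonal bilinear form and $\varphi'_K$ anisotropic \cite[Section 34]{EKM}.

In characteristic $2$, we write $[c,y]$ for the form $cU^2+UV+yV^2$. For $c\neq0$, we have
\begin{equation}\label{eq_char2}
 [c,0]\cong\HH,\qquad [c,y]\perp\qf{c}\cong\HH\perp\qf{c},\qquad [c,y]\cong c[1,cy]\cong[c,cy^2].
\end{equation}
Two totally singular forms $\qf{c_1,\ldots,c_r}$ are equivalent under $\sim$ if and only if their coefficients span the same $F^2$-subspace of $F$. We need the following case of the completion lemma of \cite{HL}.

\begin{lemma}\label{lem_completion}
Let $F$ have characteristic $2$, let $\eta$ be nonsingular and let $\zeta=\qf{c_1,\ldots,c_r}$ be anisotropic. If $\eta\perp\zeta\sim\zeta$, then $\eta\sim[c_1,y_1]\perp\ldots\perp[c_r,y_r]$ for some $y_l\in F$.
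\end{lemma}
\begin{proof}
Let $\dim\eta=2m$. The form $\eta\perp[c_1,0]\perp\ldots\perp[c_r,0]$ is equivalent to $\eta$, and it restricts on a subspace to $\eta\perp\zeta\cong m\times\HH\perp\zeta$. The orthogonal complement of $m\times\HH$ is nonsingular of dimension $2r$ and restricts to $\zeta$ on a subspace. Complete a basis of this subspace to a symplectic basis.
\end{proof}

For a finite extension $K/F$ and a nonzero $F$-linear map $s:K\to F$, we denote the transfer by $s_\ast$. It commutes with scalar extension and satisfies Frobenius reciprocity. If $[K:F]$ is odd, then $s$ can be chosen with $s_\ast(\bif1)=\bif1$ in the Witt ring $\W(F)$, see \cite[Section 20]{EKM}.

Pfister forms are always quadratic Pfister forms, and $\I^n_q(F)$ is the subgroup of the Witt group generated by the scalar multiples of the $n$-fold ones. Pfister forms are round, and they are hyperbolic once they are isotropic. We also use the following facts from \cite[Sections 22, 23, 25 and 34]{EKM}.
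\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Let $\varphi$ be anisotropic and hyperbolic over the function field of an anisotropic Pfister form $\pi$. Then $c\pi$ is a subform of $\varphi$ for every nonzero value $c$ of $\varphi$.
\item\label{P2} An anisotropic nonsingular form of dimension at least $2$ that is hyperbolic over its own function field is similar to a Pfister form.
\item\label{P3} A form of dimension $2^n$ in $\I_q^n(F)$ is similar to a Pfister form.
\item\label{P4} For a quadratic extension $K/F$, we have $s_\ast(\I^n_q(K))\subseteq\I^n_q(F)$. Since two choices of $s$ differ by a scalar from $K$, the same holds for towers of quadratic extensions.
\end{enumerate}

\subsection{Generalized quadratic forms}

Let $(S,\ast)$ be a ring with involution and $\Alt(S)=\{y-y^\ast\mid y\in S\}$. A sesquilinear form $g$ on a free right $S$-module defines a \emph{generalized quadratic form} $u\mapsto g(u,u)\in S/\Alt(S)$. It is \emph{isotropic} if it vanishes on a nonzero vector, and \emph{nonsingular} if the hermitian form $g(u,u')+g(u',u)^\ast$ is nonsingular.

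Let $K\subseteq S$ be a subfield fixed pointwise by $\ast$, and let $(V,\varphi)$ be a quadratic space over $K$. Choose a bilinear form $g$ with $\varphi(v)=g(v,v)$ and put
\[ g_S(v\otimes y,v'\otimes y')=y^\ast g(v,v')y' \]
on $V\otimes_KS$. We denote the associated generalized quadratic form by $\varphi_S$. It does not depend on $g$. Indeed, two choices of $g$ differ by a form $h(v,v')-h(v',v)$, which contributes $h_S(u,u)-h_S(u,u)^\ast$. In particular, $(\varphi_K)_S=\varphi_S$ if $\varphi$ is a form over a subfield of $K$.

The next theorem is due to Dejaiffe \cite{Dej} and Parimala--Sridharan--Suresh \cite{PSS} in characteristic not $2$. In characteristic $2$, it follows from \cite{BD} and \cite{MT}. A direct proof in all characteristics is given in \cite{QT}.

\begin{theorem}\label{thm_PSS}
Let $Q$ be a quaternion division algebra with orthogonal involution, and let $Z$ be the function field of its conic. An anisotropic nonsingular generalized quadratic form over $Q$ stays anisotropic over $Q_Z$.
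\end{theorem}

\subsection{Cohomology}

For $n\ge1$, let $H^n(F)$ be the Galois cohomology group $H^n(F,\mathbb Z/2\mathbb Z)$ in characteristic not $2$, and the Kato-Milne group $H^n_2(F)$ in characteristic $2$. By \cite{OVV} and \cite{Kato}, there is a natural surjection $e^n:\I^n_q(F)\to H^n(F)$ with kernel $\I_q^{n+1}(F)$. The \emph{symbols} are the images of the $n$-fold Pfister forms. By the Arason--Pfister Hauptsatz, an $n$-fold Pfister form is determined by its symbol. Restriction to an extension of odd degree is injective on $H^n$.

\section{Construction of the invariant}\label{sec_invariant}

For the rest of the paper, $K_1=F(\alpha)$ and $K_2=F(\beta)$ are quadratic extensions with
\[\alpha^2=\tau_1\alpha-\mu_1,\qquad\beta^2=\tau_2\beta-\mu_2\qquad(\tau_1,\tau_2,\mu_1,\mu_2\in F).\]
We assume that $K_1/F$ is separable and that $E=K_1K_2$ has degree $4$ over $F$. If $K_2/F$ is inseparable, we call $E/F$ \emph{mixed}. Let $X=(X_1,\ldots,X_4)$ be variables and put
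\[x=X_1+X_2\alpha+X_3\beta+X_4\alpha\beta,\qquad N=\norm_{E(X)/F(X)}(x),\qquad\nu=\bif{1,-N}.\]
For a form $\varphi$ over $F$, we write $\nu\otimes\varphi$ for the form $\varphi\perp-N\varphi$ over $F(X)$.

\begin{definition}
For a quadratic form $\varphi$ over $F$, let
\[d_E(\varphi)=\min\{\dim\psi\mid\psi\text{ is a form over $F$ with }\psi_E\sim\varphi_E\}.\]
We call $\varphi$ \emph{minimal} if $d_E(\varphi)=\dim\varphi$. We call $\varphi$ \emph{admissible} if $E/F$ is mixed or if $\dim\ql((\varphi_E)_\an)\le1$.
\end{definition}

Thus $(\varphi_E)_\an$ is defined over $F$ if and only if $d_E(\varphi)=\dim(\varphi_E)_\an$. Nonsingular forms are admissible, and in characteristic not $2$ all forms are. A minimal form $\psi$ is anisotropic, and it is nonsingular if $(\psi_E)_\an$ is.

We start with Scharlau's computation of the transfer of a simple extension.

\begin{lemma}\label{lem_transfer}
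There is a nonzero $F(X)$-linear map $s:E(X)\to F(X)$ such that every nonsingular form $\varphi$ over $F$ satisfies
\[\nu\otimes\varphi\sim s_\ast(\varphi_{E(X)})\sim s_\ast(\bif{1,-x}\otimes\varphi_{E(X)}).\]
\end{lemma}
\begin{proof}
Since $\alpha$ is separable, $E/F$ has a primitive element. Hence $1,x,x^2,x^3$ is a basis of $E(X)$ over $F(X)$. Put $s(1)=1$ and $s(x)=s(x^2)=s(x^3)=0$, so that $s(x^4)=-N$. In $s_\ast(\bif1)$, the orthogonal complement of $1$ is spanned by $x,x^2,x^3$. There $x$ is isotropic, and its orthogonal is spanned by $x,x^2$. So $s_\ast(\bif1)=\nu$ in the Witt ring. In $s_\ast(\bif x)$, the span of $1,x$ is totally isotropic, so $s_\ast(\bif x)=0$. Now apply Frobenius reciprocity.
\end{proof}

\begin{proposition}\label{prop_invariant}
Let $\varphi,\psi$ be forms over $F$ with $\varphi$ admissible. If $\varphi_E\sim\psi_E$, then $\nu\otimes\varphi\sim\nu\otimes\psi$.
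\end{proposition}
\begin{proof}
For nonsingular forms, this follows from Lemma~\ref{lem_transfer}. So we may assume that $F$ has characteristic $2$. Choose a subform $\zeta=\qf{c_1,\ldots,c_r}$ of $\ql(\varphi)$ with $\zeta_E\cong(\ql(\varphi)_E)_\an$. Then also $\ql(\psi)_E\sim\zeta_E$.

We first compare the quasilinear parts. Let $M=K_2$ if $E/F$ is mixed, and $M=F$ otherwise. Since $E/M$ is separable, elements of $M$ that are linearly independent over $M^2$ remain so over $E^2$. Hence the coefficients of $\ql(\varphi)$, $\ql(\psi)$ and $\zeta$ have the same span over $M^2$. In the mixed case, $\norm_{E(X)/K_2(X)}(x)=f+f'\beta$ with $f,f'\in F[X]$ and $f'\ne0$, and $N=f^2+f'^2\beta^2$. So in both cases $M^2\subseteq F(X)^2(N)$. The values of $\nu\otimes\zeta$ form the span of the $c_l$ over the field $F(X)^2(N)$, and similarly for the two other forms. Therefore
\[\nu\otimes\ql(\varphi)\sim\nu\otimes\zeta\sim\nu\otimes\ql(\psi).\]
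We may thus assume that $\varphi=\varphi'\perp\zeta$ and $\psi=\psi'\perp\zeta$ with $\varphi',\psi'$ nonsingular.

Let $\eta=\varphi'\perp-\psi'$. Then $(\eta\perp\zeta)_E\sim\zeta_E$. We claim that
\begin{equation}\label{eq_claim}
 \eta_E\sim\omega_E,\quad\text{where }\omega=[c_1,y_1]\perp\ldots\perp[c_r,y_r]\text{ with }y_l\in F.
\end{equation}
By Lemma~\ref{lem_completion}, this holds with $y_l\in E$. If $r=0$, we are done. If $r=1$, comparing Arf invariants shows that $c_1y_1$ is congruent to an element of $F$ modulo $\{y^2+y\mid y\in E\}$. By \eqref{eq_char2}, we can then take $y_1\in F$.

It remains to treat the mixed case. Apply \eqref{eq_quadratic} to the extension $E/K_2$ and the form $((\eta\perp\zeta)_{K_2})_\an$. The summand that stays anisotropic over $E$ becomes isometric to $\zeta_E$, so it is the quasilinear part $\zeta_{K_2}$. Hence $(\eta\perp\zeta)_{K_2}\sim\chi\perp\zeta_{K_2}$ with $\chi_E$ hyperbolic. Lemma~\ref{lem_completion}, applied to $\eta_{K_2}\perp-\chi$, gives \eqref{eq_claim} with $y_l\in K_2$. By \eqref{eq_char2}, we can replace $y_l$ with $c_ly_l^2\in F$. This proves the claim.

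By the nonsingular case, $\nu\otimes\varphi'\sim\nu\otimes(\psi'\perp\omega)$. Since $\omega\perp\zeta\sim\zeta$ by \eqref{eq_char2}, adding $\nu\otimes\zeta$ to both sides gives $\nu\otimes\varphi\sim\nu\otimes\psi$.
\end{proof}

\section{A quaternion algebra attached to the extension}\label{sec_quaternion}

Let $t$ be a variable, $k=F(t)$ and $K=K_1(t)$. We write $\kappa\mapsto\overline\kappa$ for the nontrivial automorphism of $K/k$. Put $\varepsilon=\alpha-\overline\alpha\neq0$ and
\[\delta=(t-\tau_2\alpha)(t-\tau_2\overline\alpha)+\mu_2\varepsilon^2\in F[t].\]
Let $Q=K\oplus Kz$ be the quaternion algebra over $k$ with $z^2=\delta$ and $z\kappa=\overline\kappa z$. Composing its canonical involution with conjugation by $z$ gives the involution
\[(\kappa+\lambda z)^\ast=\kappa-\overline\lambda z\qquad(\kappa,\lambda\in K).\]
It differs from the canonical involution, so it is orthogonal. We have $\Alt(Q)=kz$.

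\begin{lemma}\label{lem_division}
The algebra $Q$ is a division algebra.
\end{lemma}
\begin{proof}
The element $\tau_2\alpha-\varepsilon\beta\in E\setminus K_1$ is a root of $\delta$, so $\delta$ is irreducible in $K_1[t]$. Hence every norm from $K$ to $k$ has even $\delta$-adic valuation, and $\delta$ is not a norm.
\end{proof}

Consider the elements
\[i=\alpha,\qquad j=\varepsilon^{-1}(\tau_2\alpha-t+z)\]
of $Q$. Using $\overline\varepsilon=-\varepsilon$, one checks that $j$ has reduced trace $\tau_2$ and reduced norm $\mu_2$, and that
\begin{equation}\label{eq_ij}
 i^\ast=i,\qquad j^\ast=j,\qquad z=ij-ji,\qquad t=\tau_2i+\tau_1j-ij-ji.
\end{equation}
We identify $K_1$ with $F[i]$ and $K_2$ with $F[j]$. Let $R\subseteq Q$ be the $F$-subalgebra generated by $i$ and $j$. It is stable under $\ast$ and contains $F[t]$.

For $n\ge1$, let $i_n=iji\cdots$ and $j_n=jij\cdots$ be the two alternating words of length $n$, and put $i_0=j_0=1$. Let $R_n$ be the $F$-span of the alternating words of length at most $n$. Then $R_mR_n\subseteq R_{m+n}$, and $R$ is the union of the $R_n$. The next lemma says that $R$ is the free product of $K_1$ and $K_2$.

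\begin{lemma}\label{lem_basis}
The elements $1,i_1,j_1,i_2,j_2,\ldots$ form a basis of $R$ over $F$.
\end{lemma}
\begin{proof}
Since $j\notin K$, the elements $1,i,j,ij$ form a basis of $Q$ over $k$. By \eqref{eq_ij}, we have $t\in R_2$. So $R_n$ contains $t^r$ for $2r\le n$, the elements $t^ri,t^rj$ for $2r+1\le n$, and $t^rij$ for $2r+2\le n$. These are $2n+1$ elements, linearly independent over $F$. Hence the $2n+1$ words spanning $R_n$ are independent.
\end{proof}

\begin{proposition}\label{prop_toR}
Let $(V,\varphi)$ be any quadratic space over $F$. If $\nu\otimes\varphi$ is isotropic, then $\varphi_R$ is isotropic.
\end{proposition}
\begin{proof}
It suffices to show that $\varphi_Q$ is isotropic. Indeed, after multiplying an isotropic vector $u$ by a suitable nonzero polynomial, we have $u\in V\otimes_F R$ and $g_R(u,u)\in F[t]z$. Moreover, $F[t]z\subseteq\Alt(R)$ by \eqref{eq_ij}.

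Suppose first that $\varphi$ is nonsingular. Let $Z$ be the function field of the conic of $Q$. It is a regular extension of $F$, so $EZ=E\otimes_FZ$ is a field. Write $Q_Z=\mathrm{End}_Z(P)$ with $\dim P=2$. The involution $\ast$ is adjoint to a symmetric nonalternating bilinear form $\cc$ on $P$. This form is similar to $\bif{1,-d}$ for some $d\in Z^\times$. We claim that, up to a square, $d$ is a norm from $EZ$.

For $m=1,2$, the space $P$ is a line over $K_mZ$, and the elements of $K_mZ$ are self-adjoint. Identifying $P$ with $K_mZ$, we get $\cc(\kappa,\kappa')=s_m(u_m\kappa\kappa')$ for some $u_m\in(K_mZ)^\times$. Here $s_m$ is the $Z$-linear map with $s_m(1)=0$ and $s_1(\alpha)=1$, resp.\ $s_2(\beta)=1$. The determinant of this form is $-\norm_{K_mZ/Z}(u_m)$. After scaling $u_1,u_2$ by elements of $Z^\times$, we have elements $u_1\in K_1Z$ and $u_2\in K_2Z$ of norm $d$. As $K_1Z/Z$ is separable and $Z$ is infinite, $K_1Z$ has infinitely many elements of norm $d$, and at most two of them have a given trace. So we may assume $e:=\trace(u_1)+\trace(u_2)\ne0$. Then
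\[\norm_{EZ/K_2Z}(u_1+u_2)=d+\trace(u_1)u_2+u_2^2=eu_2,\]
and thus $\norm_{EZ/Z}(u_1+u_2)=e^2d$, as claimed.

The form $\varphi\perp-N\varphi$ is isotropic over $Z(X)$. We specialize the variables, one at a time, to the coordinates of $u_1+u_2$. Isotropy is preserved at each step, as one sees by using a primitive polynomial vector. Hence $\cc\otimes\varphi_Z$ is isotropic. Choose $u\in V\otimes_FQ_Z=\mathrm{Hom}_Z(P,V\otimes_FP)$ whose image is an isotropic line. For all $y,y'\in P$, we have
\[\cc(y,g_{Q_Z}(u,u)y')=(g\otimes\cc)(u(y),u(y'))=0.\]
So $\varphi_Q$ is isotropic over $Q_Z$. By Lemma~\ref{lem_division} and Theorem~\ref{thm_PSS}, it is isotropic.

For singular $\varphi$, we may assume that the characteristic is $2$, and we use induction on $\dim\ql(\varphi)$, over all base fields. Write $\varphi=\varphi'\perp\qf c$, and consider $\widetilde\varphi=\varphi'\perp[c,T]$ over $F(T)$, with $T$ a new variable. It restricts to $\varphi$ on a hyperplane, so $\nu\otimes\widetilde\varphi$ is isotropic. By induction, $\widetilde\varphi$ is isotropic over $Q\otimes_kk(T)$. Clearing denominators, we find $u\in(V\otimes_FQ)[T]$ and $y\in Q[T]$, not both zero, such that
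\[g_Q(u,u)+u_0^\ast y+Ty^\ast y\in k[T]z,\]
where $u_0$ is the last coordinate of $u$. Let $m$ be the larger of the degrees of $u$ and $y$ in $T$. If $\deg y=m$, with leading coefficient $y_m$, then the coefficient of $T^{2m+1}$ gives $y_m^\ast y_m\in\Alt(Q)$. Since $y_m$ is invertible, this implies $1\in\Alt(Q)=kz$, which is false. So $\deg y<m$, and the coefficient of $T^{2m}$ shows that the leading coefficient of $u$ is an isotropic vector of $\varphi_Q$.
\end{proof}

\section{Isotropy of the Invariant}\label{sec_isotropy}

In this section, we determine when $\nu\otimes\varphi$ is isotropic, see Theorem~\ref{thm_main}. We call two forms $\varphi,\varphi'$ over $F$ \emph{chain equivalent} if there are forms $\varphi=\varphi_0,\varphi_1,\ldots,\varphi_r=\varphi'$ over $F$ such that any two consecutive ones become isometric over $K_1$ or over $K_2$.

Let $(V,\varphi)$ be a quadratic space over $F$, and let $M/F$ be a quadratic extension. An \emph{$F$-structure} of $\varphi_M$ is an $F$-subspace $V'\subseteq V_M$ such that $V'\otimes_FM\to V_M$ is bijective and $\varphi_M(V')\subseteq F$. The restriction of $\varphi_M$ to $V'$ is then a form over $F$ that becomes isometric to $\varphi$ over $M$.

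\begin{lemma}\label{lem_structure}
Let $U\subseteq V_M$ be an $F$-subspace with $\varphi_M(U)\subseteq F$. Then $U$ lies in an $F$-structure of $\varphi_M$ in each of the following cases:
\begin{enumerate}
\item\label{str1} $M/F$ is separable and $\varphi_M$ is anisotropic;
\item\label{str2} $M/F$ is inseparable and $\dim_FU\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=F(\gamma)$.

\ref{str1}: Let $s:M\to F$ be linear with kernel $F$. The subspaces $U$ and $V$ are totally isotropic for $s\circ\varphi_M$. Taking orthogonals with respect to this form, we see that
\[V'=U+(V\cap U^\perp)\]
is totally isotropic too, that is, $\varphi_M(V')\subseteq F$. The subspace $V\cap U^\perp$ has codimension at most $\dim U-\dim(U\cap V)$ in $V$, and it meets $U$ in $U\cap V$. Hence $\dim V'\ge\dim V$.

If $v$ and $\gamma v$ both lie in $V'$, then $\kappa^2\varphi_M(v)\in F$ for all $\kappa\in M$. As $M/F$ is separable, not all squares of $M$ lie in $F$. So $\varphi_M(v)=0$, and $v=0$. Therefore $V_M=V'\oplus\gamma V'$.

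\ref{str2}: Now all squares of $M$ lie in $F$. Let $U$ be spanned by $w=v_0+\gamma v_1$ with $v_0,v_1\in V$. The condition $\varphi_M(w)\in F$ means that $B(v_0,v_1)=0$. If $v_0,v_1$ are linearly dependent, then $w\in\kappa V$ for some $\kappa\in M^\times$, and we take $V'=\kappa V$.

Otherwise, $v_0,v_1$ span a plane $P$ on which $B$ vanishes. There are a basis $e_0,e_1$ of $P$ and a decomposition $V=V_0\perp V_1$ with $e_0\in V_0$ and $e_1\in V_1$. This is clear if $P$ lies in the radical of $B$. If it does not, choose $y\in V$ and a basis of $P$ with $B(y,e_0)=1$ and $B(y,e_1)=0$, and take $V_0=Fe_0+Fy$ and $V_1=V_0^\perp$. Now $w=\kappa_0e_0+\kappa_1e_1$ with $\kappa_0,\kappa_1\in M^\times$, and we take $V'=\kappa_0V_0\oplus\kappa_1V_1$.
\end{proof}

\begin{proposition}\label{prop_reduction}
Let $\varphi$ be any form over $F$. If $\varphi_R$ is isotropic, then $\varphi$ is chain equivalent to an isotropic form.
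\end{proposition}
\begin{proof}
Suppose that every form chain equivalent to $\varphi$ is anisotropic. These forms then stay anisotropic over $K_m$ whenever $K_m/F$ is separable. Indeed, we could otherwise replace the summand $\bb\otimes n_{K_m}$ in \eqref{eq_quadratic} with a hyperbolic form.

The \emph{length} of a vector $u\in V\otimes_FR$ is the least $n$ with $u\in V\otimes_FR_n$. Choose $(V,\varphi)$ in its chain equivalence class and a nonzero $u$ with $\varphi_R(u)=0$ such that the length $n$ of $u$ is as small as possible.

The involution fixes the words of odd length and the word $1$, and it exchanges $i_{2r}$ and $j_{2r}$. So, by Lemma~\ref{lem_basis}, an element of $\Alt(R)$ has coefficient $0$ at $1$ and at all words of odd length, and its coefficients at $i_{2r}$ and $j_{2r}$ have sum $0$. In particular $n\geq1$, because $\varphi$ is anisotropic.

Let $p_r,q_r\in V$ be the coefficients of $u$ at $i_r,j_r$, so that $p_0=q_0$. Let $y,y'$ be alternating words of lengths $r,r'\geq1$. If they begin with different letters, then $y^\ast y'$ is an alternating word of length $r+r'$. If both begin with $i$, resp.\ $j$, then $y^\ast y'$ is congruent modulo $R_{r+r'-2}$ to $\tau_1$, resp.\ $\tau_2$, times a word of length $r+r'-1$. Hence, modulo $R_{2n-2}$,
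\begin{align*}
 g_R(u,u)\equiv{}& g(p_n,q_n)\,i_n^\ast j_n+g(q_n,p_n)\,j_n^\ast i_n\\
 &+\bigl(\tau_1\varphi(p_n)+B(p_n,q_{n-1})\bigr)\,j_{n-1}^\ast\, i\,j_{n-1}\\
 &+\bigl(\tau_2\varphi(q_n)+B(q_n,p_{n-1})\bigr)\,i_{n-1}^\ast\, j\,i_{n-1}.
\end{align*}
The four words appearing here are the two of length $2n$ and the two of length $2n-1$. Since $g_R(u,u)\in\Alt(R)$, we obtain
\begin{align}
 B(p_n,q_n)&=0,\label{eq_top1}\\
 \tau_1\varphi(p_n)+B(p_n,q_{n-1})&=0,\label{eq_top2}\\
 \tau_2\varphi(q_n)+B(q_n,p_{n-1})&=0.\label{eq_top3}
\end{align}

We now change the $F$-structure twice. If $V'$ is an $F$-structure of $\varphi_{K_m}$ with form $\varphi'$, then the identifications
\[V'\otimes_FR=V_{K_m}\otimes_{K_m}R=V\otimes_FR\]
carry $\varphi'_R$ to $\varphi_R$. So $u$ is also an isotropic vector of $\varphi'_R$.

\emph{First change.} Since $ij_r=i_{r+1}$, we have in $V_{K_1}\otimes_{K_1}R$
\[u=q_n\otimes j_n+\sum_{r=0}^{n-1}w_r\otimes j_r,\qquad w_r=q_r+\alpha p_{r+1}.\]
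By \eqref{eq_top2} and \eqref{eq_top1}, the elements
\[\varphi(w_{n-1})=\varphi(q_{n-1})-\mu_1\varphi(p_n),\qquad B(w_{n-1},q_n)=B(q_{n-1},q_n)\]
lie in $F$. So does $\varphi(q_n)$. By Lemma~\ref{lem_structure}~\ref{str1}, there is an $F$-structure $V'$ of $\varphi_{K_1}$ containing $q_n$ and $w_{n-1}$. For $r\le n-2$, we have $w_r\otimes j_r\in V'\otimes R_{r+1}$. Hence $u\in q_n\otimes j_n+V'\otimes R_{n-1}$. After replacing $V$ with $V'$, the length of $u$ is still $n$ by minimality, and now $p_n=0$. Equation \eqref{eq_top3} holds for the new coefficients as well.

\emph{Second change.} Since $p_n=0$ and $ji_r=j_{r+1}$, we have in $V_{K_2}\otimes_{K_2}R$
\[u=\sum_{r=0}^{n-1}w'_r\otimes i_r,\qquad w'_r=p_r+\beta q_{r+1}.\]
By \eqref{eq_top3}, we have $\varphi(w'_{n-1})\in F$. Whether or not $K_2/F$ is separable, Lemma~\ref{lem_structure} gives an $F$-structure $V''$ of $\varphi_{K_2}$ containing $w'_{n-1}$. Then $u\in V''\otimes R_{n-1}$, which contradicts the choice of $n$.
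\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm_main}
For an admissible form $\varphi$ over $F$, the following are equivalent:
\begin{enumerate}
\item\label{main1} $\varphi$ is not minimal;
\item\label{main2} $\nu\otimes\varphi$ is isotropic;
\item\label{main3} $\varphi$ is chain equivalent to an isotropic form.
\end{enumerate}
Moreover, $(\nu\otimes\varphi)_\an\cong\nu\otimes\psi$ for every minimal form $\psi$ with $\psi_E\sim\varphi_E$. In particular,
\[d_E(\varphi)=\tfrac12\dim(\nu\otimes\varphi)_\an.\]
\end{theorem}
\begin{proof}
\ref{main1} $\Rightarrow$ \ref{main2}: By Proposition~\ref{prop_invariant}, $\nu\otimes\varphi$ is equivalent to a form of smaller dimension.

\ref{main2} $\Rightarrow$ \ref{main3}: Combine Propositions~\ref{prop_toR} and~\ref{prop_reduction}.

\ref{main3} $\Rightarrow$ \ref{main1}: Chain equivalent forms are isometric over $E$.

Finally, $\psi$ is admissible and minimal, so $\nu\otimes\psi$ is anisotropic by the equivalence just proved. By Proposition~\ref{prop_invariant}, we have $\nu\otimes\psi\sim\nu\otimes\varphi$.
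\end{proof}

As a first application, we measure how far $E/F$ is from being excellent.

\begin{corollary}\label{cor_bound}
Every nonsingular form $\varphi$ over $F$ satisfies
\[d_E(\varphi)\le2\dim(\varphi_E)_\an.\]
\end{corollary}
\begin{proof}
Let $\theta=(\varphi_E)_\an$. By Lemma~\ref{lem_transfer}, we have $\nu\otimes\varphi\sim s_\ast(\theta_{E(X)})$, and the latter form has dimension $4\dim\theta$. Now apply Theorem~\ref{thm_main}.
\end{proof}

\begin{example}
The bound is attained for every even value of $\dim(\varphi_E)_\an$. There are biquadratic extensions $E/F$ and nonsingular forms $\varphi_0$ of dimension $4$ over $F$ such that $((\varphi_0)_E)_\an$ has dimension $2$ and is not defined over $F$. See \cite{SivNonexc} in characteristic not $2$, and the example of Laghribi and Mukhija recalled in \cite[Example 4.6]{LL} in characteristic $2$. Such a form $\varphi_0$ is minimal, so $\nu\otimes\varphi_0$ is anisotropic.

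Over $F'=F(T_1,\ldots,T_r)$, let $\varphi=T_1\varphi_0\perp\ldots\perp T_r\varphi_0$. Comparing leading monomials shows that $\nu\otimes\varphi$ is anisotropic and that $\dim(\varphi_{EF'})_\an=2r$. By Theorem~\ref{thm_main}, we have $d_{EF'}(\varphi)=4r$.
\end{example}

\section{Descent Results}\label{sec_descent}

In this section, $L/F$ is a finite extension of odd degree. Then $LE=L\otimes_FE$ is a biquadratic extension of $L$ with the same generic norm $N$.

\subsection*{Descent for Quadratic Forms}

\begin{theorem}\label{thm_descent}
Every admissible form $\varphi$ over $F$ satisfies $d_{LE}(\varphi_L)=d_E(\varphi)$. In particular, $(\varphi_{LE})_\an$ is defined over $L$ if and only if $(\varphi_E)_\an$ is defined over $F$.
\end{theorem}
\begin{proof}
By Springer's theorem for $LE/E$, we have $(\varphi_{LE})_\an\cong((\varphi_E)_\an)_{LE}$. So $\varphi_L$ is admissible, and the second assertion follows from the first. By Springer's theorem for $L(X)/F(X)$, the anisotropic parts of $\nu\otimes\varphi$ and $\nu\otimes\varphi_L$ have the same dimension. We conclude by Theorem~\ref{thm_main}.
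\end{proof}

A totally singular form $(\varphi_E)_\an$ is always defined over $F$, by a subform of $\ql(\varphi)$. With this observation, Theorem~\ref{thm_descent} covers all cases of \cite[Theorem 6.6]{LL}. For nonsingular forms, we do not even need to assume that the Witt class comes from $F$.

\begin{corollary}\label{cor_descent}
Let $\theta$ be a nonsingular form over $E$. If $\theta_{LE}$ is defined over $L$, then $\theta$ is defined over $F$.
\end{corollary}
\begin{proof}
Let $\theta_{LE}\cong\psi_{LE}$ with $\psi$ a form over $L$. Choose $s:L\to F$ with $s_\ast(\bif1)=\bif1$ in $\W(F)$, and put $\varphi=s_\ast(\psi)$. Then $\varphi_E\cong(s\otimes\id_E)_\ast(\theta_{LE})\sim\theta$. By Theorem~\ref{thm_descent}, we get $d_E(\varphi)=d_{LE}(\varphi_L)\le\dim\psi=\dim\theta$. Take a minimal form equivalent to $\varphi$ over $E$ and add hyperbolic planes.
\end{proof}

\begin{remark}
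Admissibility was used only in Proposition~\ref{prop_invariant}. We do not know whether Theorem~\ref{thm_descent} holds in the remaining case, where $E/F$ is separable of characteristic $2$ and the quasilinear part of $\varphi_\an$ has dimension at least $2$.
\end{remark}

\subsection*{Descent for Pfister Forms and Symbols}

The invariant also detects Pfister divisors.

\begin{lemma}\label{lem_divisible}
Let $\psi$ be a nonsingular form and $\rho$ a Pfister form over $F$. Suppose that $\nu\otimes\rho$ is anisotropic and that $\nu\otimes\psi$ is hyperbolic over the function field of $\nu\otimes\rho$. Then there is a diagonal bilinear form $\bb$ over $F$ such that $\bb\otimes\rho$ is minimal and $(\bb\otimes\rho)_E\sim\psi_E$.
\end{lemma}
\begin{proof}
We use induction on $d=d_E(\psi)$, the case $d=0$ being trivial. By Theorem~\ref{thm_main}, we may assume that $\psi$ is minimal, and then $\nu\otimes\psi$ is anisotropic. Let $c\in F^\times$ be a value of $\psi$. By \ref{P1}, $c\,\nu\otimes\rho$ is a subform of $\nu\otimes\psi$. By Theorem~\ref{thm_main} again, the form $\psi'=\psi\perp-c\rho$ satisfies $d_E(\psi')=d-\dim\rho$. The induction hypothesis gives a form $\bb'$ for $\psi'$, and we take $\bb=\bif c\perp\bb'$.
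\end{proof}

\begin{theorem}\label{thm_pfister}
Let $\theta$ be an $n$-fold Pfister form over $E$, where $n\geq1$. If $\theta_{LE}$ is defined over $L$, then $\theta\cong\pi_E$ for an $n$-fold Pfister form $\pi$ over $F$.
\end{theorem}
\begin{proof}
We may assume that $\theta$ is anisotropic. By Corollary~\ref{cor_descent}, we have $\theta\cong\psi_E$ for a form $\psi$ over $F$. This form is minimal, so $\Pi=\nu\otimes\psi$ is anisotropic of dimension $2^{n+1}$. By Lemma~\ref{lem_transfer} and \ref{P4},
\[\Pi\sim s_\ast(\bif{1,-x}\otimes\theta_{E(X)})\in\I_q^{n+1}(F(X)).\]
So $\Pi$ does not depend on the choice of $\psi$, and it is similar to a Pfister form by \ref{P3}.

We show by induction on $r\le n$ that $\psi$ can be chosen to contain a scalar multiple of an $r$-fold Pfister form $\rho$. For $r=1$, any nonsingular binary subform will do. Suppose that the assertion holds for some $r<n$. Then $\nu\otimes\rho$ is similar to a subform of $\Pi$. So it is anisotropic, and over its function field $\Pi$ is isotropic, hence hyperbolic. By Lemma~\ref{lem_divisible}, we may replace $\psi$ with a form $\bif{c_1,c_2,\ldots}\otimes\rho$ of dimension $2^n$. This form contains $c_1\bif{1,c_1c_2}\otimes\rho$, which completes the induction.

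For $r=n$, we get $\theta\cong c\pi_E$ with $c\in F^\times$ and $\pi$ an $n$-fold Pfister form over $F$. Since $\theta$ represents $1$ and $\pi_E$ is round, we have $\theta\cong\pi_E$.
\end{proof}

\begin{corollary}\label{cor_symbols}
Let $n\ge1$ and $\xi\in H^n(E)$. If $\xi_{LE}$ is the restriction of a symbol in $H^n(L)$, then $\xi$ is the restriction of a symbol in $H^n(F)$.
\end{corollary}
\begin{proof}
We may assume $\xi\ne0$. Let $\pi$ be an $n$-fold Pfister form over $L$ with $e^n(\pi_{LE})=\xi_{LE}$. We may also assume that $L/F$ is separable. Otherwise the characteristic is odd, and $\pi$ comes from a Pfister form over the separable closure of $F$ in $L$, since every square class of $L$ does.

We first descend $\pi_{LE}$ to $E$, following Rost \cite{RostDescent}. The algebra $L\otimes_FLE$ is a product of fields containing $E$. Over each of them, the two extensions of $\pi$, through the first and the second factor, have as their symbol the restriction of $\xi$. So they are isometric. Choose $s:L\to F$ with $s_\ast(\bif1)=\bif1$ in $\W(F)$. Applying $(s\otimes\id_{LE})_\ast$ to this isometry gives $s_\ast(\pi)_{LE}\sim\pi_{LE}$. By Springer's theorem, $\theta=(s_\ast(\pi)_E)_\an$ satisfies $\theta_{LE}\cong\pi_{LE}$. By the same theorem, $\theta$ represents $1$ and is hyperbolic over its own function field. So $\theta$ is a Pfister form by \ref{P2}, and $e^n(\theta)=\xi$ because $[LE:E]$ is odd. Now apply Theorem~\ref{thm_pfister}.
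\end{proof}

For $n=2$, the group $H^2(F)$ is the $2$-torsion of the Brauer group, and the symbols are the classes of quaternion algebras. For mixed extensions, Corollary~\ref{cor_symbols} then gives \cite[Theorem 6.1]{LL}. It also applies to the separable extensions discussed in \cite[Remark 6.2]{LL}.

\end{document}
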